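\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bmax}{b_{\max}}

\title{On the discrepancy of scrambled nets and sequences in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the discrepancy of the classical low-discrepancy sequences, once they are scrambled, is free of the curse of dimensionality. For the scrambled Faure and Halton sequences in their usual bases, and for the coarsely scrambled Sobol' sequence, the first $n$ points in dimension $s$ have expected extreme discrepancy at most $Csn^{-c}$, where $C,c>0$ are absolute constants. This follows from an inequality, valid for every point set, that bounds the error over all unanchored boxes after scrambling by the error over elementary intervals before scrambling. It also shows that, in a base $b\ge s$, a negative pairwise sampling dependence index controls all boxes simultaneously. An example shows that the polynomial bound fails without scrambling.
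\end{abstract}

\section{Introduction}

The extreme discrepancy of a point set $P_n\subset[0,1)^s$ with empirical measure $\mu$ is
\[
D_n(P_n)=\sup_A|\mu(A)-\Vol(A)|,
\]
where $A$ runs over all axis-parallel boxes. It bounds the star discrepancy from above. For the sequences of Halton, Sobol' and Faure it is $O((\log n)^s/n)$ when $s$ is fixed \cite{Nie}, but these estimates say nothing until $n$ is exponentially large in $s$. Independent random points satisfy $\E D_n\le C\sqrt{s/n}$ for all $n$ and $s$ \cite{HNWW}. This leaves a basic question about randomized quasi-Monte Carlo methods: do the scrambled classical sequences also reach a given discrepancy $\eta$ with a number of points polynomial in $s$ and $1/\eta$?

Negative dependence has been the main tool for such finite-sample comparisons. Lemieux and Wiart \cite{LW}, extending \cite{WLD}, proved that a scrambled $(0,m,s)$-net estimates the volume of any one unanchored box with variance no larger than Monte Carlo. Gnewuch and Hebbinghaus \cite{GH} used negative dependence of all orders to bound the star discrepancy of Latin hypercube samples by $C\sqrt{s/n}$; see also \cite{WGH}. Doerr and Gnewuch \cite{DG} showed that scrambled nets need not be negatively dependent in this stronger sense. Polynomial bounds have recently been obtained for unions of shifted lattices \cite{DD} and for points with bounded independence \cite{Suz2}. Truncated inclusion-exclusion, as in \cite{EGLNV}, needs no randomization but leads to quasi-polynomial bounds. We know of no published polynomial bound for the scrambled Halton, Faure or Sobol' sequences.

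In this paper we prove such a bound. Our main result, Theorem \ref{thm:main}, says that if \emph{any} point set integrates every elementary interval in bases $b_1,\dots,b_s$ with error at most $\eps$, then its scrambled version satisfies
\[
\E D_n(\tilde P_n)\le \Big(\max_j b_j\Big)\exp\Big(\sum_{j=1}^s\frac{\ln b_j}{b_j}\Big)\,\eps^{c}
\]
for an absolute constant $c>0$. For the three classical sequences, $\eps\le1/n$ and the factor in front is polynomial in $s$. The value of $c$ given by our proof is very small, so we settle polynomial dependence on $s$ but do not obtain the rate $\sqrt{s/n}$.

The difficulty is that a union bound over boxes cannot work, because the error on a single box has tails that are too heavy. We split the randomness of the scramble into two parts. The first part fixes a short list of candidates for the digits that end up near the boundary of the cube. A symmetrization argument shows that all suitable products supported on these lists are integrated accurately, without counting them. The second part picks among the candidates. We resample it to control the high-order terms in the expansion of the worst box.

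Three ingredients come from elsewhere. The symmetrization is modelled on the treatment of random submatrices by Rudelson and Vershynin \cite{RV}. The expansion \eqref{eq:stop} is a weighted form of one due to Forbes and Kelley \cite{FK}. That products of factors with small variance are integrated well by weakly independent points is an idea of Gopalan, Meka, Reingold, Trevisan and Vadhan \cite{GMRTV}.

Section \ref{sec:elem} defines the quality measure we start from. Sections \ref{sec:sparse} and \ref{sec:decomp} treat the two parts of the randomness, and Section \ref{sec:main} contains the main result. Section \ref{sec:ex} gives examples and Section \ref{sec:future} lists open questions. Three technical lemmas are proved in the appendix.

\section{Elementary discrepancy}\label{sec:elem}

Fix integer bases $b_1,\dots,b_s\ge2$ and put
\[
\bmax=\max_jb_j,\qquad \beta=\sum_{j=1}^s\frac{\ln b_j}{b_j},\qquad Q=\bmax e^\beta,\qquad g_j=\lceil\log_2b_j\rceil .
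\]
Then $b_j\le2^{g_j}<2b_j$, $1\le g_j\le b_j$, $\sum_jg_j/b_j\le3\beta$ and $s\le3Q$. We write $X\lesssim Y$ if $X\le Q^CY$ for an absolute constant $C$. Since $Q\ge2$, this notation absorbs absolute constants, fixed powers of $s$ and $\bmax$, and products $\prod_j(1+Cg_j/b_j)$.

An \emph{elementary interval} is a box $\prod_j[a_jb_j^{-k_j},(a_j+1)b_j^{-k_j})\subseteq[0,1)^s$ with integers $a_j,k_j\ge0$. The intersection of two elementary intervals is elementary or empty.

\begin{definition}
The \emph{elementary discrepancy} of a finitely supported probability measure $\mu$ on $[0,1)^s$ is $\eps(\mu)=\sup_E|\mu(E)-\Vol(E)|$, where $E$ runs over the elementary intervals. For the empirical measure of $P_n$ we write $\eps(P_n)$.
\end{definition}

A \emph{scramble} $\sigma=(\sigma_1,\dots,\sigma_s)$ applies to the $k$th base-$b_j$ digit of coordinate $j$ a random permutation, which may depend on the preceding digits of that coordinate. We assume that each permutation is uniformly distributed, and that the families of permutations belonging to different pairs $(j,k)$ are independent. This covers Owen's nested uniform scrambling \cite{Owen} and random digit scrambling \cite{Mat}. Let $\tilde\mu$ and $\tilde P_n$ be the images of $\mu$ and $P_n$. The map $E\mapsto\sigma^{-1}E$ permutes the elementary intervals of each shape, so $D_n(\tilde P_n)\ge\eps(P_n)$ almost surely.

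The classical constructions have $\eps(P_n)\le1/n$. For a $(0,m,s)$-net, elementary intervals of volume at least $1/n$ are integrated exactly, and smaller ones contain at most one point. In each of the following sequences, an elementary interval of volume $1/N$ contains exactly one point from every block of indices $\{iN,\dots,(i+1)N-1\}$. Hence the first $n$ points satisfy $\eps(P_n)\le1/n$ for every $n$.
\begin{enumerate}
\item The Faure sequence, with all $b_j$ equal to the least prime that is at least $s$ \cite{Nie}.
\item The Halton sequence, with $b_j$ the $j$th prime. The property follows from the Chinese remainder theorem.
\item The Sobol' sequence, with $b_j=2^{e_j}$, where $e_j$ is the degree of the irreducible polynomial used in coordinate $j$. This is the $(0,\mathbf e,s)$-sequence property \cite{Tez}. Scrambling in these bases is called coarse scrambling \cite{Suz1}.
\end{enumerate}
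In all three cases $\bmax=O(s^{3/2})$ and $\beta\le\ln\bmax+O(1)$. For Halton the latter is Mertens' estimate. For Sobol' it holds because there are at most $2^e/e$ irreducible binary polynomials of degree $e$. Therefore
\begin{equation}\label{eq:classical}
\eps(P_n)\le 1/n\qquad\text{and}\qquad Q=O(s^3).
\end{equation}

Elementary discrepancy is also controlled by the index of \cite{LW}. The set $\tilde P_n$ has a \emph{negative pairwise sampling dependence index} if, for every box $A$, two distinct points chosen at random from it both lie in $A$ with probability at most $\Vol(A)^2$. In that case $\E(\tilde\mu(E)-v)^2\le v/n$ for an elementary interval $E$ of volume $v$. The preimage $\sigma^{-1}E$ is uniform among the $1/v$ intervals $E'$ of the same shape, so $\sum_{E'}(\mu(E')-v)^2\le1/n$. Thus
\begin{equation}\label{eq:pair}
\text{a negative pairwise sampling dependence index implies }\eps(P_n)\le n^{-1/2}.
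\end{equation}

From now on we write $\eps=\eps(\mu)$ and $\nu=\mu-\Vol$. The symbol $\langle\cdot,\cdot\rangle$ denotes the inner product for Lebesgue measure.

\section{Products with random sparse support}\label{sec:sparse}

We start with an identity that will be used twice. Suppose $f_j=\sum_{k\ge0}f_{j,k}$ is a finite sum of functions of $x_j$. Give $f_{j,k}$ an integer weight $w_{j,k}$, with $w_{j,0}=0$ and $w_{j,k}\ge1$ for $k\ge1$. The weight of $\prod_lf_{l,k_l}$ is $w(\bk)=\sum_lw_{l,k_l}$. Let $W\ge1$ be an integer. Expand $\prod_jf_j$ from left to right, and stop as soon as the weight reaches $W$. This gives
\begin{equation}\label{eq:stop}
\prod_{j=1}^sf_j=L+\sum_{j=1}^sH_jG_j,
\end{equation}
where
\[
L=\sum_{w(\bk)<W}\prod_{l=1}^sf_{l,k_l},\qquad
H_j=\sum_{w(k_1,\dots,k_{j-1})<W\le w(k_1,\dots,k_j)}\ \prod_{l\le j}f_{l,k_l},\qquad
G_j=\prod_{l>j}f_l .
\]

Let $\pi_j:\{1,\dots,b_j\}\to\{0,\dots,b_j-1\}$ be independent uniformly distributed bijections, and let $\theta_j(r)=\lceil r/g_j\rceil^{-2}$ for $r\ge1$.

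\begin{definition}
A \emph{factor of size $t$} in coordinate $j$ is a complex function $a+Z+M$ of $x_j$ such that:
\begin{enumerate}
\item $a$ is a constant with $|a|\le1$;
\item $Z$ depends only on the first digit, and $|Z|\le t\,\theta_j(r)$ when that digit is $\pi_j(r)$;
\item $M$ depends only on the first two digits, and $|M|\le t\,g_j/b_j$.
\end{enumerate}
\end{definition}

If $t\le1/3$, the product of two factors of size $t$ in the same coordinate is a factor of size $3t$. Its three parts are $aa'$, $\ aZ'+a'Z+ZZ'$, and $M(a'+Z'+M')+M'(a+Z)$. Define
\[
\Delta=\sup\Big|\int\prod_{j=1}^sF_j(x_j)\,d\nu\Big|,
\]
where each $F_j$ ranges over the factors of size $1/16$. For fixed $\mu$, this random variable depends only on $\pi=(\pi_1,\dots,\pi_s)$.

The next lemma trades a choice from a random disc for a choice from a small fixed disc, plus noise. Its proof is in the appendix.

\begin{lemma}\label{lem:sym}
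Let $F:\mathbb C\to\mathbb R$ be convex, let $v\ge0$ be a random variable with finitely many values, and let $\xi$ be uniform on $\{\pm1,\pm i\}$ and independent of $v$. Then
\[
\E\max_{|z|\le v}F(z)\le\E\max_{|y|\le\E v}F(y+4v\xi).
\]
\end{lemma}

\begin{theorem}\label{thm:sparse}
We have $\E\Delta\lesssim\eps^{1/18}$.
\end{theorem}

\begin{proof}
The integral is affine in each constant $a_j$, so we may take $|a_j|=1$. Dividing by $a_j$, we may take $a_j=1$.

We first make the bounds on $Z_j$ independent from digit to digit. Generate $\pi_j$ by sorting independent uniform variables $U_{j,d}$ on $(0,1)$, $0\le d<b_j$, in increasing order. Put $v_{j,d}=\theta_j(\lceil b_jU_{j,d}/2\rceil)/8$. The order statistic $U_{j,\pi_j(r)}$ is independent of $\pi$, and by Markov's inequality it is at most $2r/b_j$ with probability at least $1/2$. Also $\sum_r\theta_j(r)\le2g_j$. Hence
\[
\E[v_{j,\pi_j(r)}\mid\pi]\ge\theta_j(r)/16,\qquad v_{j,d}\le1/8,\qquad \E v_{j,d}\le g_j/(2b_j).
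\]
The supremum taken under the constraints $|Z_j(d)|\le v_{j,d}$ is increasing and convex in each vector $(v_{j,d})_d$. By Jensen's inequality, applied given $\pi$ to one coordinate at a time, its expectation is at least $\E\Delta$.

Now apply Lemma \ref{lem:sym} to each variable $Z_j(d)$ in turn. At each step we condition on the other random variables, and $F$ is the supremum over the other free variables. Each $Z_j$ is thereby replaced by $y_j+\zeta_j$. Here $y_j$ is free with $|y_j|\le g_j/(2b_j)$, and the values $\zeta_j(d)=4v_{j,d}\xi_{j,d}$ are independent and centered, with
\[
|\zeta_j(d)|\le1/2,\qquad \rho_j:=\E|\zeta_j(d)|^2\le g_j/b_j .
\]
Dividing the $j$th factor by $1+\zeta_j$, we obtain
\begin{equation}\label{eq:N}
\E\Delta\le\E\sup_f\Big|\int N\prod_jf_j\,d\nu\Big|,\qquad N=\prod_j(1+\zeta_j),
\end{equation}
where $f_j$ ranges over the functions of the first two digits with $|f_j-1|\le2g_j/b_j$.

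The expectation $\E N(x)\overline{N(x')}$ is the product of $1+\rho_j$ over those $j$ for which $x_j$ and $x'_j$ have the same first digit. In particular $\E|N(x)|^2\lesssim1$. For an elementary interval $E$ it also follows that
\begin{equation}\label{eq:NE}
\E\Big|\int_EN\,d\nu\Big|^2=\sum_{u\subseteq\{1,\dots,s\}}\prod_{j\in u}\rho_j\sum_{E'}\nu(E\cap E')^2\le2\eps\prod_j(1+\rho_j)\lesssim\eps,
\end{equation}
where $E'$ runs over the elementary intervals that prescribe the first digits in $u$.

Apply \eqref{eq:stop} with $f_{j,0}=\int f_j$, $f_{j,1}=f_j-f_{j,0}$ and $w_{j,1}=g_j$. We have $|f_{j,0}|\le1+2g_j/b_j$, $|f_{j,1}|\le4g_j/b_j$ and $|G_j|\lesssim1$. By orthogonality, and since $2^{g_l/2}g_l/b_l\le3$,
\[
\langle H_j,H_j\rangle\lesssim2^{-W/2}\prod_l\big(1+16\cdot2^{g_l/2}g_l^2/b_l^2\big)\lesssim2^{-W/2}.
\]
Write each $f_{l,1}$ as a combination of the indicators of the $b_l^2$ intervals given by two digits. Then $L$ and $H_j$ become combinations of indicators of elementary intervals, all from terms of weight less than $W+\max_lg_l$. Their coefficients have bounds that do not depend on $f$, and the sum of these bounds is
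\[
\lesssim4^W\prod_l\big(1+4^{-g_l}b_l^2\cdot4g_l/b_l\big)\lesssim4^W.
\]
Together with \eqref{eq:NE}, this gives
\[
\E\sup_f\Big|\int NL\,d\nu\Big|\lesssim4^W\sqrt\eps,\qquad \int|H_j|^2\,d\mu\lesssim2^{-W/2}+16^W\eps .
\]
Bound each $\int NH_jG_j\,d\nu$ by the Cauchy--Schwarz inequality for the measure $\mu+\Vol$. Then \eqref{eq:N} yields $\E\Delta\lesssim2^{-W/4}+4^W\sqrt\eps$. Choose $W$ so that $2^W$ is within a factor $2$ of $\eps^{-2/9}$.
\end{proof}

\section{Decomposing unanchored intervals}\label{sec:decomp}

In this section we work in one coordinate and drop the index $j$. A \emph{cell} is an interval $[d/b,(d+1)/b)$. We give the cells with $d=0,b-1,1,b-2,\dots$ the \emph{ranks} $1,2,3,4,\dots$, so that low ranks are close to the boundary. A \emph{two-digit interval} is a nonempty half-open interval $I\subseteq[0,1)$ with endpoints in $b^{-2}\mathbb Z$. There are at most $b^4$ of them.

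\begin{definition}
The \emph{level} of a two-digit interval $I$ is the least integer $\kappa\ge1$ such that $I$ contains every cell of rank greater than $\kappa g$.
\end{definition}

An interval that fails to contain the cell of rank $r$ misses at least $r/2-1$ whole cells. Therefore
\begin{equation}\label{eq:level}
\kappa\le b,\qquad 1-|I|\le\frac{\kappa g}{b}\le2(1-|I|)+\frac{2g}{b}.
\end{equation}

We generate the permutation of the first digit in two steps. Let $R=g\lfloor\sqrt{b/g}\rfloor$. Let $S_1,\dots,S_R$ be consecutive blocks of integers, starting at $1$, with $|S_r|=\lceil r/g\rceil$. They fit in $\{1,\dots,b\}$ because $R^2/g\le b$. Define a random permutation $\tau$ of $\{1,\dots,b\}$, independent of $\pi$, as follows. For $r\le R$, choose $\tau(r)$ uniformly in $S_r$, independently for different $r$. Then assign the remaining values uniformly at random.

The scramble sends the digit $\pi(\tau(r))$ to the cell of rank $r$. Since $\pi$ is uniform, this is a uniform permutation, as required. Given $\pi$, the digit sent to rank $r\le R$ is still uniform among $\lceil r/g\rceil$ candidates. For every integer $\kappa\ge1$,
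\begin{equation}\label{eq:tau}
r\le\kappa g\quad\Longrightarrow\quad\tau(r)\le\kappa^2g .
\end{equation}
This follows from the block sizes if $\kappa g\le R$, and otherwise from $\kappa^2g>b$.

Let $I$ have level $\kappa$. Write $f=\one_I\circ\sigma=f_0+f_1+f_2$, where $f_0=|I|$ and $f_0+f_1$ is the average of $f$ over each cell. The three terms lie in mutually orthogonal subspaces that do not depend on $I$ or $\sigma$. We give them the weights
\begin{equation}\label{eq:weights}
w_0=0,\qquad w_1=1+\lceil\log_2\kappa\rceil,\qquad w_2=g.
\end{equation}

\begin{lemma}\label{lem:factor}
If $|z|=2^{-8}$, then $f_0+z^{w_1}f_1+z^{w_2}f_2$, $\ z^{w_1}f_1$ and $z^{w_2}f_2$ are factors of size $1/48$. This holds for every $I$ and every realization of the scramble.
\end{lemma}

The next lemma says that resampling everything except $\pi$ makes $f_1$ and $f_2$ nearly orthogonal to their old versions. Fix $\pi$, and let $\sigma,\sigma'$ be independent scrambles given $\pi$. For two-digit intervals $I,I'$, let $f=\one_I\circ\sigma$ and $f'=\one_{I'}\circ\sigma'$, and let $\kappa$ be the larger of the two levels. Define the \emph{overlap}
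\[
O(I,I')=\sqrt\kappa\,|\langle f_1,f_1'\rangle|+\sqrt b\,|\langle f_2,f_2'\rangle| .
\]

\begin{lemma}\label{lem:overlap}
For $\phi>0$, let $X(\phi)$ be the maximum of $\big(O(I,I')-15\kappa g/b\big)_+$ over all pairs with $b/\kappa\ge\phi$, or $0$ if there is no such pair. Then
\[
\E\big[e^{\phi X(\phi)/2}\mid\pi\big]\le e^{\phi/b}.
\]
\end{lemma}

Both lemmas are proved in the appendix.

\section{Discrepancy of scrambled point sets on unanchored boxes}\label{sec:main}

We first treat products of two-digit intervals. Let $D^{(2)}(\mu)$ be the maximum of $|\tilde\mu(A)-\Vol(A)|$ over such boxes $A$.

\begin{proposition}\label{prop:two}
We have $\E D^{(2)}(\mu)\lesssim\eps^{c_1}$, with $c_1=10^{-6}$.
\end{proposition}

\begin{proof}
Let $W\ge1$ be an integer and $\lambda>0$; both are chosen at the end.

\emph{Step 1: the worst box.}
Suppose a box has $\sum_j(1-|I_j|)>\lambda$. Enlarge its sides in steps of $b_j^{-2}$ until this sum is at most $\lambda$. The new box has volume at most $e^{1-\lambda}$, so the error on the old box exceeds the error on the new one by at most $e^{1-\lambda}$.

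It therefore suffices to consider boxes with $\sum_j(1-|I_j|)\le\lambda$. Among these, let $A=\prod_jI_j$ be one with the largest error, selected by a fixed rule. Note that $A$ depends on the whole scramble. By \eqref{eq:level}, its levels satisfy
\begin{equation}\label{eq:Lambda}
\sum_j\kappa_jg_j/b_j\le\Lambda:=2\lambda+6\beta .
\end{equation}

Order the coordinates so that $b_j/\kappa_j$ is nonincreasing, breaking ties by index. Apply \eqref{eq:stop} in this order to $f_j=\one_{I_j}\circ\sigma_j$, with the weights \eqref{eq:weights}. Let $H_j,G_j$ be the terms for stopping at coordinate $j$. Let $K$ be the set of coordinates after $j$, and $J$ its complement. Then $H_j$ depends only on the coordinates in $J$ and has integral zero, while $G_j=\prod_{l\in K}f_l$. Hence
\begin{equation}\label{eq:err}
\tilde\mu(A)-\Vol(A)=\int L\,d\nu+\sum_j\int H_jG_j\,d\mu .
\end{equation}
Moreover $\langle H_j,H_j\rangle\le1$, because $H_j$ is an orthogonal projection of the indicator $\prod_{l\in J}f_l$.

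\emph{Step 2: terms of bounded weight.}
Let $F_l(z)=f_{l,0}+z^{w_{l,1}}f_{l,1}+z^{w_{l,2}}f_{l,2}$. Then $L$ is the sum of the coefficients of $z^0,\dots,z^{W-1}$ in $\prod_lF_l(z)$. Lemma \ref{lem:factor} and Cauchy's estimate on $|z|=2^{-8}$ give
\begin{equation}\label{eq:L}
\Big|\int L\,d\nu\Big|\le2^{8W}\Delta .
\end{equation}
Likewise, $H_j$ is the sum, over $k\in\{1,2\}$ and $W\le t<W+w_{j,k}$, of the coefficient of $z^t$ in
\[
z^{w_{j,k}}f_{j,k}\prod_{l\in J\setminus\{j\}}F_l(z).
\]
Let $H'_j$ be built in the same way from another scramble with the same $\pi$. A product of two factors of size $1/48$ has size $1/16$, and all weights are at most $2+\log_2\bmax$. So Cauchy's estimate in two variables gives
\begin{equation}\label{eq:HH}
\Big|\int H_jH_j'\,d\nu\Big|\lesssim2^{16W}\Delta .
\end{equation}

\emph{Step 3: labels.}
Fix $j$. Define the \emph{label} of the scramble to consist of $\kappa_j$, the set $K$, the intervals $(I_l)_{l\in K}$, and a sign $\pm$ of $\int H_jG_j\,d\mu$. Put $\phi=b_j/\kappa_j\ge1$.

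For $l\in K$ we have $b_l/\kappa_l\le\phi$, that is, $g_l\le\phi\kappa_lg_l/b_l$. So $\sum_{l\in K}g_l\le\phi\Lambda$ by \eqref{eq:Lambda}. Also $\sum_l1/b_l\le\Lambda$. The number of labels with a given $\kappa_j$ is therefore at most
\begin{equation}\label{eq:count}
2\cdot2^{5\phi\Lambda}\prod_l\big(1+b_l^42^{-5g_l}\big)\le2\cdot2^{5\phi\Lambda}e^{\Lambda}\le2e^{5\phi\Lambda}.
\end{equation}

\emph{Step 4: resampling.}
Fix a label, which fixes $J$, $K$ and $\phi$. Let $\Omega$ be the event that this label occurs. Let $\mathcal G$ be generated by $\pi$ and $(\sigma_l)_{l\in K}$. On $\Omega$, the function $G_j$ agrees with a $\mathcal G$-measurable function with values in $[0,1]$, and the sign is constant. Thus
\begin{equation}\label{eq:cond}
\E\Big[\one_\Omega\Big|\int H_jG_j\,d\mu\Big|\Big]\le\E\big\|\E[\one_\Omega H_j\mid\mathcal G]\big\|_{L^2(\mu)} .
\end{equation}
Let $\sigma'$ be a conditionally independent copy of $\sigma$ given $\mathcal G$, and mark the objects built from it with primes. Then
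\[
\big\|\E[\one_\Omega H_j\mid\mathcal G]\big\|_{L^2(\mu)}^2=\E\Big[\one_\Omega\one_{\Omega'}\int H_jH_j'\,d\mu\ \Big|\ \mathcal G\Big].
\]

Let $\mathcal B$ be the event $\sum_{l\in J}X_l(\phi)>24\Lambda$, with $X_l$ as in Lemma \ref{lem:overlap}. Given $\mathcal G$, the $X_l$ with $l\in J$ are independent. Hence
\[
\Prob(\mathcal B\mid\mathcal G)\le\exp\Big(\phi\sum_l1/b_l-12\phi\Lambda\Big)\le e^{-11\phi\Lambda}.
\]
On $\Omega\cap\Omega'$, every $l\in J$ has $b_l/\kappa_l\ge\phi$ and $b_l/\kappa'_l\ge\phi$. If $\mathcal B$ also fails, then \eqref{eq:Lambda}, applied to both boxes, gives
\[
\sum_{l\in J}O(I_l,I'_l)\le30\Lambda+24\Lambda=54\Lambda .
\]
Since $2^{w_{l,1}/2}\le2\sqrt{\kappa_l}$ and $2^{w_{l,2}/2}\le2\sqrt{b_l}$, orthogonality then yields
\[
|\langle H_j,H'_j\rangle|\le\sum_{w(\bk)\ge W}\ \prod_{l\in J}|\langle f_{l,k_l},f'_{l,k_l}\rangle|
\le2^{-W/2}\prod_{l\in J}\big(1+2O(I_l,I'_l)\big)\le2^{-W/2}e^{108\Lambda}.
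\]
On $\mathcal B$ we use $|\langle H_j,H'_j\rangle|\le1$ instead. Adding \eqref{eq:HH} and taking square roots, we get
\[
\big\|\E[\one_\Omega H_j\mid\mathcal G]\big\|_{L^2(\mu)}\lesssim\Prob(\Omega\mid\mathcal G)\big(2^{8W}\sqrt\Delta+2^{-W/4}e^{54\Lambda}\big)+e^{-11\phi\Lambda/2}.
\]

\emph{Step 5: summation.}
Insert this in \eqref{eq:cond} and sum over the labels. The variable $\Delta$ is $\mathcal G$-measurable for every label, and the events $\Omega$ are disjoint. By \eqref{eq:count}, the last terms add up to at most $2\bmax e^{-\Lambda/2}\lesssim e^{-\lambda}$. Now sum over $j$, and use \eqref{eq:err}, \eqref{eq:L} and Theorem \ref{thm:sparse}. Since $e^{54\Lambda}\lesssim e^{108\lambda}$, we find
\[
\E D^{(2)}(\mu)\lesssim e^{-\lambda}+2^{8W}\eps^{1/36}+2^{-W/4}e^{108\lambda}.
\]
Take $W=1+\lfloor\log_2(1/\eps)/576\rfloor$ and $\lambda=W/1000$. Each term is then $\lesssim\eps^{c_1}$.
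\end{proof}

The remaining digits account for little volume and need no further randomness. We can now prove our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for all $s$, all bases $b_1,\dots,b_s\ge2$ and every point set $P_n\subset[0,1)^s$,
\[
\eps(P_n)\le\E D_n(\tilde P_n)\le\bmax\exp\Big(\sum_{j=1}^s\frac{\ln b_j}{b_j}\Big)\,\eps(P_n)^{c}.
\]
\end{theorem}

\begin{proof}
The lower bound was noted in Section \ref{sec:elem}. For the upper bound, put $\delta=\eps^{c_1/6}$. It suffices to show that $\E D_n\lesssim\delta^{1/3}$. Indeed $\E D_n\le1$, so a bound $\E D_n\le Q^C\delta^{1/3}$ with $C\ge1$ implies $\E D_n\le Q\delta^{1/(3C)}$. We may assume $\delta\le1/2$, and we note that $\eps\le\delta^3$.

Let $d_j\ge3$ be the least integer with $b_j^{-d_j}\le\delta$, so that $b_j^{-d_j}\ge\delta\bmax^{-3}$. Every box lies between two half-open boxes whose endpoints are in $b_j^{-d_j}\mathbb Z$ and whose volumes differ by at most $2s\delta$. So we need only consider such boxes $A=\prod_jI_j$.

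Each $I_j$ is the disjoint union of a two-digit interval $I_j^\circ$, possibly empty, and of \emph{pieces}. The pieces are elementary intervals of length $b_j^{-k}$, $3\le k\le d_j$, with at most $2b_j$ for each $k$. Hence $A$ is a disjoint union of sets $E\cap A_u$. Here $u\subseteq\{1,\dots,s\}$, the elementary interval $E$ restricts each coordinate in $u$ to a piece, and $A_u$ restricts each other coordinate to $I_j^\circ$. The intervals $E$ satisfy
\[
\sum_E\Vol(E)^{2/3}\le\prod_j\Big(1+\sum_{k\ge3}2b_j^{1-2k/3}\Big)\le\prod_j(1+6/b_j)\lesssim1 .
\]

Suppose $\Vol(E)<\delta$. By dropping restrictions one at a time, we find an interval $E'\supseteq E$ of the same family with $\delta^2\bmax^{-3}\le\Vol(E')<\delta$. All such $E'$ together have volume $\lesssim\delta^{1/3}$. Each satisfies $\tilde\mu(E')\le\Vol(E')+\eps\lesssim\Vol(E')$. So the sets $E\cap A_u$ with $\Vol(E)<\delta$ contribute $\lesssim\delta^{1/3}$ to both $\tilde\mu(A)$ and $\Vol(A)$.

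Suppose $\Vol(E)\ge\delta$, and let $F=\sigma^{-1}E$. Let $\mu_F$ be the law of the coordinates outside $u$ under $\mu$ conditioned on $F$. Since $\mu(F)\ge\delta/2$, we have
\[
\eps(\mu_F)\le2\eps/\mu(F)\le4\sqrt\eps .
\]
The error on $E\cap A_u$ is at most $D^{(2)}(\mu_F)+\eps$, where $D^{(2)}(\mu_F)=0$ if no coordinate remains.

Distinct $E$ give distinct $F$. We may therefore bound the total by the sum over \emph{all} elementary intervals $F$ of volume at least $\delta$, which is a fixed family. Its size is at most
\[
\delta^{-2}\sum_F\Vol(F)^2=\delta^{-2}\prod_j\Big(1+\frac1{b_j-1}\Big)\lesssim\delta^{-2}.
\]
Removing coordinates does not increase $Q$, so Proposition \ref{prop:two} gives $\E D^{(2)}(\mu_F)\lesssim\eps^{c_1/2}=\delta^3$. Altogether $\E D_n\lesssim\delta^{1/3}+\delta\lesssim\delta^{1/3}$.
\end{proof}

For the classical sequences, one scramble works for all sample sizes at once.

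\begin{corollary}\label{cor:seq}
There are absolute constants $C,c>0$ with the following property. Let $\tilde P_n$ be the first $n$ points of the scrambled Faure sequence, the scrambled Halton sequence, or the coarsely scrambled Sobol' sequence in dimension $s$. Then
\[
\E\sup_{n\ge1}n^{c}D_n(\tilde P_n)\le Cs .
\]
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} and \eqref{eq:classical} give a bound of the form $O(s^3)n^{-3c_0}$ for $\E D_n$, with $c_0>0$. Taking cube roots, $\E D_n\le O(s)n^{-c_0}$. Fix an integer $a\ge3/c_0$. Then $\E\sum_kkD_{k^a}=O(s)$. For $k^a\le n<(k+1)^a$ we have
\[
D_n\le D_{k^a}+(n-k^a)/n\le D_{k^a}+a/k,\qquad n^{1/a}\le2k .
\]
Thus $\sup_nn^{1/a}D_n\le2\sum_kkD_{k^a}+2a$.
\end{proof}

Finally, we return to the setting of \cite{LW}. If all bases equal $b\ge s-1$, then $\beta\le\frac32\ln b$ and $Q\le b^{5/2}$. Theorem \ref{thm:main} and \eqref{eq:pair} give the following after taking roots.

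\begin{corollary}\label{cor:pair}
There is an absolute constant $c>0$ such that the following holds. If $\tilde P_n$ is scrambled in a base $b\ge s-1$ and has a negative pairwise sampling dependence index, then $\E D_n(\tilde P_n)\le b\,n^{-c}$. The same bound holds for every scrambled $(0,m,s)$-net in such a base.
\end{corollary}

\section{The need for scrambling}\label{sec:ex}

Our first example shows that Corollary \ref{cor:seq} fails without scrambling. It also shows why we could not use a union bound.

\begin{example}
Let $P_n$ be a $(0,m,s)$-net in base $b=s$, and let $m<k\le s$. Suppose one point has its first $k$ coordinates in $[0,1/b)$. Requiring $r$ of these $k$ coordinates to lie in $[0,1/b)$ leaves exactly $\max(b^{m-r},1)$ points. By inclusion-exclusion, the error on the box $[1/b,1)^k\times[0,1)^{s-k}$ is
\begin{equation}\label{eq:ex}
\Big|\sum_{r=m+1}^k(-1)^r\binom kr\big(b^{-m}-b^{-r}\big)\Big|\ge\frac12\binom{k-1}{m}b^{-m}.
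\end{equation}
Indeed, the terms with $b^{-m}$ sum to $\pm\binom{k-1}{m}b^{-m}$. The others alternate and decrease, and the first of them is at most half of this in absolute value.

The unscrambled Faure net contains the origin, so we can take $k=s$. For fixed $m$ and $n=s^m$, its discrepancy is then at least $1/(2\,m!)-o(1)$ as $s\to\infty$ through the primes. Since $m$ is arbitrary, no bound of the form $Cs^Cn^{-c}$ holds.

Now scramble the net, fix $m\ge2$, and take $k=\lfloor s/(2\log_2s)\rfloor$. The hypothesis of \eqref{eq:ex} holds with probability at least $b^{-k}\ge2^{-s/2}$. The error is then at least a constant times $(\log s)^{-m}$.

Replacing further sides by $[1/b,1)$ multiplies the conditional mean of the signed error by at least $1/4$. So almost all of the $2^s$ boxes with sides $[0,1)$ or $[1/b,1)$ have an error of order at least $(\log s)^{-m}$ with probability at least $2^{-s/2-o(s)}$. These probabilities have an exponentially large sum. They also rule out a Hoeffding-type tail bound $e^{O(s)}e^{-2nt^2}$, which is what the approach of \cite{GH} would provide.
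\end{example}

The second example shows why the Sobol' sequence has to be scrambled coarsely.

\begin{example}
Consider a digital net in base $2$ with $n=2^m<\binom sr$. Among the first rows of its generating matrices, two different sets of $r$ rows have the same sum. So the leading digits of at most $2r$ coordinates satisfy a linear relation, and some dyadic box of volume at least $4^{-r}$ is empty. This remains true after any scramble in base $2$. As $r$ is arbitrary, no bound of the form $Cs^Cn^{-c}$ holds in this case either.
\end{example}

\section{Future work}\label{sec:future}

We have shown that scrambling carries equidistribution from elementary intervals to all unanchored boxes, at a cost that is polynomial in the dimension for the Halton, Faure and Sobol' sequences. The main open question is the best exponent, and in particular whether every scrambled $(0,m,s)$-net satisfies $\E D_n\le C\sqrt{s/n}$. Our proof uses uniform permutations of the first two digits only. It would be interesting to know whether affine permutations suffice, or whether suitable permutations can be found deterministically in polynomial time.

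\section*{Appendix: Proofs of technical lemmas}

\begin{proof}[Proof of Lemma \ref{lem:sym}]
Let $Z=Z(v)$ attain the maximum on the left, and put $y=\E Z$, so that $|y|\le\E v$. Let $Z'$ be an independent copy of $Z$, and let $\eta$ be an independent random sign. Jensen's inequality, the symmetry of $Z-Z'$ and convexity give
\begin{align*}
\E F(Z)&\le\E F(y+\eta(Z-Z'))\le\E F(y+2\eta Z)\\
&\le\tfrac12\E F(y+4\eta\operatorname{Re}Z)+\tfrac12\E F(y+4i\eta\operatorname{Im}Z).
\end{align*}
The functions $t\mapsto\E F(y+\eta t)$ and $t\mapsto\E F(y+i\eta t)$ of a real variable are even and convex, so they increase with $|t|$. Since $|Z|\le v$, the last expression is at most $\E F(y+4v\xi)$.
\end{proof}

For the other two proofs, let $\varphi(r)\in[0,1]$ be the fraction of the cell of rank $r$ that lies outside $I$. It vanishes for $r>\kappa g$. On the digit $\pi(\tau(r))$ we have
\begin{equation}\label{eq:f1}
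f_1=(1-|I|)-\varphi(r).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:factor}]
We have $|z|^{w_1}\le2^{-8}\kappa^{-8}$. Put the term $-z^{w_1}\varphi$ coming from \eqref{eq:f1} into $Z$. By \eqref{eq:tau}, it is supported on the digits $\pi(r)$ with $r\le\kappa^2g$. There $\theta(r)\ge\kappa^{-4}$, so $|Z|\le2^{-8}\theta$.

Put the terms $z^{w_1}(1-|I|)$ and $z^gf_2$ into $M$. The first is at most $2^{-8}g/b$ by \eqref{eq:level}. The second is at most $2^{-8g}\le2^{-7}/b$. Finally, $3\cdot2^{-8}<1/48$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:overlap}]
We use Hoeffding's inequality \cite{Hoe} in the following form. Let $Y$ be a sum of $k$ independent variables, each ranging in an interval of length $1$, or a sum of $k$ draws without replacement from a list of numbers in such an interval. Then $\E e^{t(Y-\E Y)}\le e^{t^2k/8}$ for all real $t$.

Fix a pair $I,I'$ with larger level $\kappa$, and condition on $\pi$ and $\sigma'$. Put $k=\min(b,\kappa g)$. Let $\psi=\varphi'\circ(\tau')^{-1}$, and let $\bar\psi$ be its average. Then $0\le\psi\le1$ and $\sum_r\psi(r)\le k$. By \eqref{eq:f1},
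\[
Y_1:=b\langle f_1,f'_1\rangle=\sum_{r\le k}\varphi(r)\big(\psi(\tau(r))-\bar\psi\big).
\]
We claim that
\begin{equation}\label{eq:Y1}
\E e^{t|Y_1|}\le2\exp\big(3tg\sqrt\kappa+t^2\kappa g/8\big)\qquad(t\ge0).
\end{equation}
By convexity we may assume that $\varphi$ takes only the values $0$ and $1$. We will use that $Rk/b\le\sqrt{gk}\le g\sqrt\kappa$, which follows from $R\le\sqrt{bg}$.

The terms with $r\le R$ are independent. At most $g\sqrt\kappa$ blocks have $|S_r|\le\sqrt\kappa$. Over the other blocks, the averages of $\psi$ sum to at most $k/\sqrt\kappa\le g\sqrt\kappa$. Also $R\bar\psi\le g\sqrt\kappa$. So the mean of this part of $Y_1$ is at most $2g\sqrt\kappa$ in absolute value.

The terms with $r>R$ are present only if $k>R$. Given $\tau(1),\dots,\tau(R)$, they are at most $k-R$ draws without replacement from $b-R$ values of $\psi-\bar\psi$. The sum of these $b-R$ values is at most $R$ in absolute value. So the conditional mean of this part is at most $R(k-R)/(b-R)\le Rk/b\le g\sqrt\kappa$ in absolute value. Applying Hoeffding's inequality to the two parts proves \eqref{eq:Y1}.

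Next condition on $\tau$ as well. The function $f_2'$ has mean zero on each cell, so
\[
Y_2:=b^2\langle f_2,f'_2\rangle=b^2\langle f,f'_2\rangle,
\]
and only cells on which $f$ is not constant contribute. There are at most two of them. The permutation of the second digit in each is uniform, so each contributes a centered sum of at most $b$ draws without replacement. Hoeffding's inequality and the Cauchy--Schwarz inequality give $\E e^{t|Y_2|}\le2e^{t^2b/2}$.

We have $(b/\kappa)\,O(I,I')=\kappa^{-1/2}|Y_1|+\kappa^{-1}b^{-1/2}|Y_2|$. The two estimates therefore give
\[
\E e^{(b/\kappa)O(I,I')}\le4e^{3g+g/8+1/2}\le4e^{4g},
\]
and hence
\[
\Prob\big(O(I,I')-15\kappa g/b>t\big)\le4e^{-11g}e^{-tb/\kappa}.
\]
There are at most $b^8$ pairs. Those that enter $X(\phi)$ have $\phi\le b/\kappa$ and $\kappa\le b$. Consequently
\[
\E e^{\phi X(\phi)/2}-1=\int_0^\infty\frac\phi2e^{\phi t/2}\,\Prob(X(\phi)>t)\,dt\le4b^9e^{-11g}\,\frac\phi b\le\frac\phi b ,
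\]
where we used $e^g\ge b$ and $e^{2g}\ge4$.
\end{proof}

\end{document}
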